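# Abelian surfaces with degree of irrationality four: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin proved that a complex abelian surface has degree of irrationality 4 if 12 is not an integer combination of intersection numbers of divisors. We prove this by intersecting two divisors and comparing degrees. The number 12 appears as $16+2-3-3$. The proof uses neither differential forms nor Mumford's theorem on zero-cycles, and it quotes no earlier bound on the degree of irrationality. It works in every characteristic other than 2.

## 1. Introduction

The *degree of irrationality* $\operatorname{irr}(A)$ of a complex surface $A$ is the least degree of a dominant rational map $A\dashrightarrow\mathbb P^2$. Equivalently, it is the least value of $[\mathbb C(A):\mathbb C(u,v)]$ for $u,v\in\mathbb C(A)$. Let $I(A)\subset\mathbb Z$ be the image of the intersection pairing $\operatorname{Sym}^2NS(A)\to\mathbb Z$, that is, the subgroup generated by the intersection numbers of divisors on $A$.

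**Theorem** (Martin [Ma, Theorem 1.1]). *If $A$ is a complex abelian surface and $12\notin I(A)$, then $\operatorname{irr}(A)=4$.*

For example, a very general $(1,d)$-polarized abelian surface has $I(A)=2d\mathbb Z$, so it has degree of irrationality 4 when $d\nmid6$.

### Previous work

Martin's proof has three parts.

- Degrees at most 2 are excluded by the theorem of Alzati and Pirola [AP].
- The bound $\operatorname{irr}(A)\le4$ comes from Chen's theorem for Picard number one [C] and the specialization theorem of Chen and Stapleton [CS].
- For a map of degree 3, Martin computes the cohomology class of the surface $Z\subset A\times A$ of pairs of distinct points in a common fibre. By Mumford's theorem [Mu1], a certain holomorphic 2-form $\eta$ vanishes on $Z$. Integrating $\eta\wedge\bar\eta$ against each term of the class of $Z$ gives $12\in I(A)$.

The strongest known result is due to Huang, Jiang and Yang [HJY]: $\operatorname{irr}(A)=3$ exactly when $A$ has a polarization of type $(1,1)$, $(1,2)$, $(1,3)$ or $(1,6)$. Their necessary condition starts from Martin's computation, which they quote [HJY, §2.3]. To my knowledge, Martin's is the simplest existing proof of the Theorem.

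### What is new

The new step replaces Mumford's theorem and all the integrals by a count. The idea is as follows. Let $\varphi:A\dashrightarrow\mathbb P^1\times\mathbb P^1$ have degree 3, fix a general $a\in A$, and solve
$$\varphi(x)=\varphi(y),\qquad x+y=a .$$
Intersection theory gives $3+3$ solutions modulo $I(A)$. We can also list the solutions. There are 16 with $x=y$. There are 2 more in a three-point fibre, because these fibres have constant sum, so that $a$ determines the third point. Contracted curves contribute an element of $I(A)$. Hence $18\equiv6 \pmod{I(A)}$.

Section 2 gives the complete argument. With $\mathbb P^1\times\mathbb P^1$ as target, it needs only the intersection of two divisors. It excludes all degrees up to 3 together, so [AP] is not needed. Section 3 proves the upper bound directly for every $A$, so [C] and [CS] are not needed either.

The constancy of the fibre sum, and the splitting of the fibre product into the diagonal, $Z$, and products of curves, are ideas taken from [Ma]. Both are proved below. Martin's acknowledgements mention an earlier argument that used "an intersection count and a direct and lengthy computation". I have not seen that argument. The ideas in Section 3 are known and are credited there.

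## 2. The lower bound

We use three textbook facts about an abelian surface $A$ [Mu2, §§4, 6, 8]:

- it contains no rational curve;
- multiplication by 2 has degree 16;
- translations and $-1$ act trivially on $NS(A)$.

We also use that intersection with divisors and proper push-forward respect rational equivalence, written $\sim$ [F, Chapters 1–2].

**Proposition 1.** *If $A$ is an abelian surface with $\operatorname{irr}(A)\le3$, then $12\in I(A)$.*

*Proof.* Choose $u,v$ with $n=[\mathbb C(A):\mathbb C(u,v)]\le3$. Let $\pi:X\to A$ be a sequence of blow-ups of points such that
$$f=(u,v):X\to Q=\mathbb P^1\times\mathbb P^1$$
is a morphism. Write $\bar x=\pi(x)$ for points and $\bar C=\pi_*C$ for divisors. Let $Q^\circ\subset Q$ be a dense open set over which $f$ is finite and étale.

The morphism $Q^\circ\to A$ given by $q\mapsto\sum_{f(x)=q}\bar x$ is constant, because $A$ contains no rational curve. Call its value $c$. In particular $n\ne1$. Let $\Delta\subset X\times X$ be the diagonal, and let $Z$ be the reduced, possibly reducible, surface
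$$Z=\overline{\{(x,y): x\ne y,\ f(x)=f(y)\in Q^\circ\}}\subset X\times X .$$

**Step 1: degrees under addition.** Define $s:X\times X\to A$ by $s(x,y)=\bar x+\bar y$. For a 2-cycle $W$ on $X\times X$, let $\delta(W)$ be its degree over $A$, so that $s_*W=\delta(W)[A]$. This integer is additive in $W$ and depends only on its rational equivalence class. We need four values.

(a) $\delta(\{x\}\times X)=\delta(X\times\{x\})=1$, because $\pi$ is birational.

(b) $\delta(\Delta)=16$, because $s(x,x)=2\bar x$.

(c) $\delta(Z)=2n-4$. Indeed, if $n=2$, then $s$ is constant on $Z$. If $n=3$, then $s(x,y)=c-\bar z$, where $z$ is the third point of the fibre, and a general $z$ comes from exactly two pairs, $(x,y)$ and $(y,x)$.

(d) $\delta(C\times C')=\bar C\cdot\bar C'$ for divisors $C,C'$ on $X$. It suffices to check this for irreducible curves. If $\pi$ contracts one of them, both sides are zero. Otherwise, the fibre of the addition map $\bar C\times\bar C'\to A$ over a general point $a$ is the finite scheme $\bar C\cap(a-\bar C')$. Its length is $\bar C\cdot\bar C'$, because $a-\bar C'$ and $\bar C'$ have the same class in $NS(A)$.

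**Step 2: intersect two divisors using their classes.** On $X\times X$ consider
$$D_u=\{u(x)=u(y)\},\qquad D_v=\{v(x)=v(y)\},$$
the pull-backs of the diagonal of $\mathbb P^1\times\mathbb P^1$ under $u\times u$ and $v\times v$. Let $U$ and $V$ be general fibres of $u$ and $v$. They meet transversally in $n$ points. The diagonal has bidegree $(1,1)$, so
$$D_u\sim U\times X+X\times U,\qquad D_v\sim V\times X+X\times V .$$
Therefore
$$D_u\cdot D_v\sim (U\cap V)\times X+X\times(U\cap V)+U\times V+V\times U .$$
By (a) and (d),
$$\delta(D_u\cdot D_v)=2n+2\,\bar U\cdot\bar V.\tag{1}$$

**Step 3: intersect them directly.** The scheme $D_u\cap D_v$ is the fibre product $X\times_QX$. Let $W$ be one of its irreducible components. It is locally cut out by two equations in a fourfold, so $\dim W\ge2$. There are two cases.

- *$W$ maps to a point $q\in Q$.* Then $W\subset f^{-1}(q)\times f^{-1}(q)$, so $W$ is a product of two curves contracted by $f$.
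- *$W$ does not map to a point.* Only finitely many fibres of $f$ are infinite, so $W$ is generically finite over its image. Hence $W$ is a surface dominating $Q$, and so it is $\Delta$ or a component of $Z$. It has multiplicity one, because $X\times_QX$ is étale over $Q^\circ$.

Thus $D_u$ and $D_v$ have no common component, and
$$D_u\cdot D_v=\Delta+Z+\sum_{i,j}m_{ij}\,C_i\times C_j ,$$
where the $C_i$ are the curves contracted by $f$ and the $m_{ij}$ are integers. By (b), (c) and (d),
$$\delta(D_u\cdot D_v)=16+(2n-4)+\sum_{i,j}m_{ij}\,\bar C_i\cdot\bar C_j.\tag{2}$$

Comparing (1) and (2) gives
$$12=2\,\bar U\cdot\bar V-\sum_{i,j}m_{ij}\,\bar C_i\cdot\bar C_j\ \in I(A).\qquad\blacksquare$$

Exchanging the two factors shows that $m_{ij}=m_{ji}$. So the conclusion also holds if $\operatorname{Sym}^2NS(A)$ is read as the group of symmetric tensors.

## 3. The upper bound

At this point Martin quotes the next proposition, and we could do the same. We include a short proof so that the whole Theorem rests on textbook facts.

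The use of Lagrange's four-square theorem on the Kummer surface is Chen's idea [C]. The passage from a class of square zero to a genus one fibration is due to Piatetski-Shapiro and Shafarevich [PS]. It is known that such fibrations make K3 surfaces of large Picard number double planes; see [BCCD], where the observation is credited to Ottem.

**Proposition 2** (Chen, Chen–Stapleton). *Every abelian surface $A$ has $\operatorname{irr}(A)\le4$.*

*Proof.* Let $K$ be the Kummer surface, the minimal resolution of $A/\pm1$. It is a K3 surface and $[\mathbb C(A):\mathbb C(K)]=2$. For a divisor $G$ on $K$, Riemann–Roch gives $h^0(G)+h^0(-G)\ge2+G^2/2$. Hence:

$(*)$ If $G\not\sim0$ and $G^2=0$, then $h^0(G)\ge2$ or $h^0(-G)\ge2$.

**A class of square zero.** Let $H$ be the pull-back of an ample Cartier divisor on $A/\pm1$, and let $E_0,\dots,E_4$ be five of the sixteen exceptional curves. These six classes are pairwise orthogonal, with $E_i^2=-2$ and $H^2=2m$ for an integer $m\geq1$. Write $m-1=a_1^2+\dots+a_4^2$. Then
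$$F=H-E_0-a_1E_1-\dots-a_4E_4,\qquad D=E_0$$
satisfy
$$F^2=0,\qquad F\cdot D=2.\tag{3}$$
By $(*)$, after changing both signs if necessary, the class $F$ is effective. Among all pairs of classes $(F,D)$ satisfying (3) with $F$ effective, choose one for which $F$ has least degree with respect to a fixed ample divisor. By $(*)$, $h^0(F)\ge2$.

**$F$ is nef.** Suppose that $F\cdot C=-k<0$ for an irreducible curve $C$. Then $C^2<0$, so $C^2=-2$ by adjunction. The reflection $r(G)=G+(G\cdot C)C$ preserves intersection numbers, so $(r(F),r(D))$ satisfies (3). The class $-r(F)=kC-F$ is not effective, because $h^0(kC)=1<h^0(F)$. By $(*)$, the class $r(F)=F-kC$ is effective. It has smaller degree than $F$, a contradiction.

**$F$ defines a fibration.** Write $F\sim M+N$, where $M$ is the moving part of $|F|$ and $N$ is the fixed part. Since $F$ and $M$ are nef, the three terms in
$$0=F^2=M^2+M\cdot N+F\cdot N$$
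are nonnegative, so all vanish. Then $N^2=F\cdot N-M\cdot N=0$. A fixed part has $h^0(N)=1$, so $(*)$ forces $N=0$.

Since $F^2=0$, two general members of $|F|$ are therefore disjoint and define a morphism to $\mathbb P^1$. Its Stein factorization is a fibration $t:K\to B$ with connected fibres, and $B\cong\mathbb P^1$ because $H^1(K,\mathcal O_K)=0$. If $\Phi$ is a fibre, then $F\sim e\Phi$ for an integer $e\geq1$.

By adjunction, the generic fibre of $t$ is a curve of arithmetic genus one over $\mathbb C(t)$. The divisor $eD$ has degree $eD\cdot\Phi=2$ on it. Riemann–Roch on this curve gives a function $w$ with $[\mathbb C(K):\mathbb C(t,w)]\le2$. Hence $[\mathbb C(A):\mathbb C(t,w)]\le4$. $\blacksquare$

**Proof of the Theorem.** If $12\notin I(A)$, then $\operatorname{irr}(A)\ge4$ by Proposition 1, and $\operatorname{irr}(A)\le4$ by Proposition 2. $\blacksquare$

## 4. Positive characteristic

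The papers [Ma] and [HJY] work over $\mathbb C$. The proof above is algebraic and gives the following extension.

**Corollary.** *Proposition 1 holds over every algebraically closed field $k$. The Theorem holds over $k$ if $\operatorname{char}k\neq2$.*

*Proof.* Suppose that $k(A)/k(u,v)$ is inseparable of degree at most 3. Then it is purely inseparable of degree $p=\operatorname{char}k$, so $k(A)\subset k(u^{1/p},v^{1/p})$. This makes $A$ unirational, which is impossible because $A$ contains no rational curve. So the extension is separable, $Q^\circ$ exists, and Section 2 applies unchanged.

If $\operatorname{char}k\neq2$, the Kummer surface is again a K3 surface with sixteen disjoint exceptional $(-2)$-curves. Section 3 then applies unchanged, since it does not require the generic fibre of $t$ to be smooth. $\blacksquare$
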